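# A short proof of Gheri's bound on the number of $p$-elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gheri proved that a finite $p$-solvable group $G$ with Sylow $p$-subgroup $P$ has at least $|P|\,n_p(G)^{1-1/p}$ elements of $p$-power order. He also reduced a stronger inequality, for arbitrary finite groups, to almost simple groups. We prove both theorems by one short induction on the coset space $G/P$. The proof is self-contained and uses no subnormalizers, no characters and no fixed point formula of Brauer–Wielandt type.

## 1. Introduction

All groups are finite and $p$ is a fixed prime. Let $P$ be a Sylow $p$-subgroup of $G$, possibly trivial. Write $n_p(G)$ for the number of Sylow $p$-subgroups and $\mathfrak U_p(G)$ for the set of $p$-elements. For an element or subgroup $X$ of $G$, let $\lambda(X)$ be the number of Sylow $p$-subgroups containing $X$. Gheri [3] studied the inequalities

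$$\frac{|\mathfrak U_p(G)|}{|P|}\ \ge\ n_p(G)^{1-1/p} \tag{1}$$

and

$$\Big(\prod_{x\in P}\lambda(x)\Big)^{1/|P|}\ \le\ n_p(G)^{1/p}. \tag{2}$$

He conjectured that (1) always holds, observed that (2) implies (1), and proved the following two results.

**Theorem A** [3, Theorem 1.1]. *Inequality (1) holds for every $p$-solvable group.*

**Theorem B** [3, Theorem 1.2]. *Inequality (2) holds for every group if and only if it holds for every almost simple group.*

We prove them together in the following form.

**Main Theorem.** *Let $G$ be a group. Suppose that (2) holds for every almost simple group whose socle has order divisible by $p$ and is a composition factor of $G$. Then (1) and (2) hold for $G$.*

If $G$ is $p$-solvable, the hypothesis is vacuous, so Theorem A follows. Theorem B is immediate as well.

### Earlier proofs

Gheri's proof of Theorem A rests on two theorems of Casolo on the orders of subnormalizers [1, 2]. It also uses the Navarro–Rizo formula [8] for a $p$-group $P$ acting on a $p'$-group $M$:

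$$|C_M(P)|=\Big(\prod_{x\in P}\frac{|C_M(x)|}{|C_M(x^p)|^{1/p}}\Big)^{\frac{p}{(p-1)|P|}}.$$

The simplest earlier route to Theorem A that I know goes through work of Sambale [9]. As a special case of a result on Hall subgroups, he proved that $\prod_{x\in P}\lambda(x)^p=\prod_{x\in P}\lambda(x^p)$ in every $p$-solvable group. Since $\lambda(x^p)\le n_p(G)$, this gives (2). He avoids subnormalizers by reducing inductively to a coprime action. He then uses Möbius inversion over cyclic subgroups and Wielandt's fixed point formula [10], which he derives from a theorem of Hartley and Turull [5] and Brauer characters. For a single prime one can quote the Navarro–Rizo formula instead. Either way, an exact fixed point formula is needed.

The only earlier proof of Theorem B that I know is Gheri's. It uses subnormalizers, a monotonicity lemma for $\lambda(x)/n_p(G)$, and a long computation with two further applications of the Navarro–Rizo formula.

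### What is new

The contribution is the proof, which makes three simplifications.

1. The passage to a quotient by an arbitrary normal subgroup follows directly from Sylow's conjugacy theorem (Lemma 1). For cyclic $X$ this lemma is equivalent to [3, Lemma 3.6], which is proved there with subnormalizers.
2. No exact fixed point formula is proved or quoted. In its place we show that a sum of $p$ subgroups of an abelian group is direct (Case 1).
3. Gheri's computation for Theorem B becomes a single count of fixed points on a Cartesian product (Case 3). This case is not needed for Theorem A.

The remaining ideas are known. The use of the AM–GM inequality is Gheri's, and the inductive reduction to $G=MP$ appears in [3] and [9]. Treating a coprime action one Sylow subgroup at a time is classical. Case 1 uses the familiar eigenspace argument for a central element; see [4, 7] for much more general bounds on fixed spaces.

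We assume only Sylow's theorems, basic facts about groups of prime power order, and the structure of minimal normal subgroups. In particular, we often use that a $p$-group acting on a set of size prime to $p$ has a fixed point.

## 2. An additive form of the inequality

Write $\Omega^X$ for the set of fixed points of $X$ on $\Omega$. Let $G$ act by left multiplication on the coset space $G/P$. For an element or subgroup $X$ of $P$, put

$$d_G(X)=\log\frac{|G/P|}{|(G/P)^X|}.$$

Now $X$ fixes $gP$ exactly when $X$ lies in $gPg^{-1}$, and every Sylow $p$-subgroup arises from the same number of cosets. Hence

$$d_G(X)=\log\frac{n_p(G)}{\lambda(X)},\qquad d_G(P)=\log n_p(G).$$

So (2) is equivalent to

$$\frac1{|P|}\sum_{x\in P}d_G(x)\ \ge\ \Big(1-\frac1p\Big)\,d_G(P). \tag{3}$$

Moreover, (3) implies (1). Indeed, each $p$-element $x$ lies in exactly $\lambda(x)$ Sylow $p$-subgroups, so

$$|\mathfrak U_p(G)|=\sum_{S\in \mathrm{Syl}_p(G)}\ \sum_{x\in S}\frac1{\lambda(x)}=\sum_{x\in P}e^{d_G(x)}\ \ge\ |P|\exp\Big(\frac1{|P|}\sum_{x\in P}d_G(x)\Big)$$

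by the AM–GM inequality. It therefore suffices to prove (3).

If $G=MP$ with $M\trianglelefteq G$, then $xaP=(xax^{-1})P$ for $x\in P$ and $a\in M$. Thus, with $P$ acting on $M$ by conjugation,

$$G/P\ \cong\ M/(M\cap P)\quad\text{as $P$-sets}. \tag{4}$$

In particular, if $M$ is a $p'$-group, then

$$d_{MP}(X)=\log|M:C_M(X)|. \tag{5}$$

## 3. Two consequences of Sylow's theorems

**Lemma 1.** *If $M\trianglelefteq G$ and $X\le P$, then*

$$d_G(X)=d_{G/M}(XM/M)+d_{MP}(X).$$

*Consequently, if (3) holds for $G/M$ and for $MP$, it holds for $G$.*

*Proof.* The fibres of the map $G/P\to G/MP$ are the $M$-orbits on $G/P$. Each has size $|MP:P|$, which is prime to $p$. A fibre over an $X$-fixed point is therefore a transitive $MX$-set whose point stabilizers have index prime to $p$. These stabilizers lie in conjugates of $P$, so they are Sylow $p$-subgroups of $MX$.

By Sylow's conjugacy theorem, all such fibres are isomorphic as $MX$-sets. One of them is $MP/P$. Hence

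$$|(G/P)^X|=|(G/MP)^X|\cdot|(MP/P)^X|,$$

which gives the formula. The last assertion follows by averaging, because the fibres of $P\to PM/M$ all have the same size. ∎

The second lemma is a textbook fact [6, Chapter 3]. We include its proof.

**Lemma 2.** *Let a $p$-group $P$ act by automorphisms on a $p'$-group $M$, and let $q$ be a prime. Then $M$ has a $P$-invariant Sylow $q$-subgroup $M_q$, and $C_{M_q}(X)$ is a Sylow $q$-subgroup of $C_M(X)$ for every $X\le P$.*

*Proof.* Let $X\le P$ and $D\in\mathrm{Syl}_q(C_M(X))$. Choose $R$ maximal among the $X$-invariant $q$-subgroups of $M$ containing $D$. The number of Sylow $q$-subgroups of $N_M(R)$ is prime to $p$, so one of them is $X$-invariant. It contains $R$, and hence equals $R$. Being Sylow in its own normalizer, $R$ is a Sylow $q$-subgroup of $M$. The case $X=P$ provides $M_q$.

For general $X$, the set $\{g\in M: gRg^{-1}=M_q\}$ is $X$-invariant. Its size $|N_M(R)|$ is prime to $p$, so it contains some $g\in C_M(X)$. Then $gDg^{-1}\le C_{M_q}(X)$, as required. ∎

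## 4. Proof of the Main Theorem

We prove (3) by induction on $|G|$. If $G=P$, both sides are zero. Otherwise, let $M$ be a minimal normal subgroup of $G$.

Every nonabelian composition factor of $G/M$ or of $MP$ is a composition factor of $G$, so both groups inherit the hypothesis. If $MP<G$, we are done by induction and Lemma 1. So assume that $G=MP$. Then $M$ is not a $p$-group, and there are three cases.

### Case 1: $M$ is an abelian $p'$-group

Write $M$ additively. By minimality, its only $P$-invariant subgroups are $0$ and $M$. By (5), neither side of (3) changes if we replace $P$ by its image in $\mathrm{Aut}(M)$, and we do so. If this image is trivial, both sides are zero.

Otherwise, choose $z\in Z(P)$ of order $p$. The subgroup $C_M(z)$ is proper and $P$-invariant, so it is $0$. Hence $d_G(P)=\log|M|$. Also, the endomorphism $z^i-z^j$ is injective whenever $i\not\equiv j \pmod p$, since $z^{i-j}$ generates $\langle z\rangle$.

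Fix $x\in P$ and put

$$V_i=C_M(z^{-i}x)=\ker(x-z^i)\qquad(0\le i<p).$$

As $x$ and $z$ commute, the endomorphism $\prod_{j\ne i}(x-z^j)$ annihilates every $V_j$ with $j\neq i$. On $V_i$ it acts as the injective map $\prod_{j\ne i}(z^i-z^j)$. So the sum $V_0+\dots+V_{p-1}$ is direct, and $\prod_i|V_i|\le|M|$. By (5),

$$\frac1p\sum_{i=0}^{p-1}d_G(z^{-i}x)=\log|M|-\frac1p\log\prod_i|V_i|\ \ge\ \Big(1-\frac1p\Big)d_G(P).$$

Averaging over $x\in P$ gives (3).

### Case 2: $M$ is a nonabelian $p'$-group

For each prime $q$ dividing $|M|$, take $M_q$ as in Lemma 2. For every $X\le P$, that lemma gives $|M:C_M(X)|=\prod_q|M_q:C_{M_q}(X)|$. By (5), this says

$$d_G(X)=\sum_q d_{M_qP}(X).$$

A nonabelian minimal normal subgroup does not have prime power order, so each $M_qP$ is a proper subgroup of $G$. It is solvable, so it satisfies (3) by induction. Adding these inequalities gives (3) for $G$.

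*For $p$-solvable groups only Cases 1 and 2 occur, so the proof of Theorem A is now complete.*

### Case 3: $M$ is nonabelian of order divisible by $p$

Here $M=L_1\times\dots\times L_k$, where the $L_i$ are nonabelian simple groups permuted transitively by $P$. Put

$$P_i=N_P(L_i),\qquad Q_i=P\cap L_i,\qquad \Omega_i=L_i/Q_i,\qquad m=|\Omega_i|.$$

Then $|P:P_i|=k$, each $Q_i$ is a Sylow $p$-subgroup of $L_i$, and $M\cap P=Q_1\times\dots\times Q_k$. By (4), we may identify $G/P$ with

$$\Omega=\Omega_1\times\dots\times\Omega_k.$$

We view the points of $\Omega$ as *transversals*: subsets of the disjoint union $\bigsqcup_i\Omega_i$ with exactly one point in each $\Omega_i$. The action of $P$ on $\Omega$ comes from its conjugation action on this union.

The $P$-invariant transversals are exactly the $P$-orbits of the points of $\Omega_i$ fixed by $P_i$. Setting $c=|\Omega^P|$, we therefore have

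$$|\Omega_i^{P_i}|=c\quad\text{for all } i,\qquad d_G(P)=\log(m^k/c).$$

Let $\bar P_i$ be the image of $P_i$ in $\mathrm{Aut}(L_i)$. The group $A_i=L_i\bar P_i\le \mathrm{Aut}(L_i)$ is almost simple with socle $L_i$, so it satisfies (3) by hypothesis. The $p$-group $L_i\cap\bar P_i$ contains $Q_i$, and hence equals $Q_i$. Thus $\bar P_i$ is a Sylow $p$-subgroup of $A_i$, and $A_i/\bar P_i\cong\Omega_i$ by (4). Inequality (3) for $A_i$ now reads

$$\frac1{|P_i|}\sum_{x\in P_i}\log\frac{m}{|\Omega_i^x|}\ \ge\ \Big(1-\frac1p\Big)\log\frac mc. \tag{6}$$

Let $x\in P$. We count the $x$-invariant transversals using the cycles of $x$ on $\{1,\dots,k\}$. A fixed index $i$ allows $|\Omega_i^x|$ choices. A nontrivial cycle has length $\ell\ge p$. It allows at most $m\le m^{\ell/p}$ choices, since one coordinate determines the others. Therefore

$$d_G(x)\ \ge\sum_{i:\ x\in P_i}\log\frac m{|\Omega_i^x|}\ +\sum_{i:\ x\notin P_i}\Big(1-\frac1p\Big)\log m .$$

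Average this over $x\in P$. For each $i$, the proportion of elements of $P$ lying in $P_i$ is $1/k$. So (6) gives

$$\begin{aligned}
\frac1{|P|}\sum_{x\in P}d_G(x)&\ \ge\ \Big(1-\frac1p\Big)\sum_{i=1}^k\Big(\frac1k\log\frac mc+\frac{k-1}{k}\log m\Big)\\
&\ =\ \Big(1-\frac1p\Big)\log\frac{m^k}{c}\ =\ \Big(1-\frac1p\Big)d_G(P).
\end{aligned}$$

This is (3), and the proof of the Main Theorem is complete. ∎

## 5. Remarks

**Why cosets help.** In Case 3 the coset space $G/P$ is a Cartesian power, whereas the set of Sylow subgroups need not be. For example, if $G=A_5\wr C_2$ and $p=2$, then $|G/P|=15^2$ but $n_2(G)=75$. Gheri compares the Sylow subgroups of $G$ with those of $M$, and applies a cycle count to the latter [3, Lemma 3.8]. Most of his proof of Theorem B then estimates the resulting correction factors, which are indices of normalizers. On $G/P$ these factors do not arise.

**Scope.** We do not prove (2) for all almost simple groups, so the conjecture that (1) holds for every finite group is not settled here. The exact formulas of [8, 9, 10] give more information than (2), but the proof above shows that Theorems A and B do not require them.
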